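\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\artanh}{artanh}
\title{Helicoid-Like Minimal Disks on Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, with the exact leading constant, the radius on which an embedded minimal disk in $\Real^3$ must be bi-Lipschitz to a piece of a helicoid near a point of large curvature. We also show that on the outer scale every embedded minimal disk is almost isometric to a piece of a helicoid of variable pitch, with an error of optimal order.
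\end{abstract}
\maketitle

\section{Introduction}
Bernstein and Breiner \cite[Theorem 1.1]{BB} proved that an embedded minimal disk is almost isometric to a piece of a helicoid on $R$ times its curvature scale, provided its boundary is $R'$ times that scale away. Their $R'$ comes from a compactness argument. We find the best value of $\log R'$, to leading order in $R$, for every Lipschitz constant.

\begin{thm}\label{Exact}
Fix $C_1\geq 1$ and set
\[
\mathcal R(\epsilon,R)=\frac{\pi C_1}{\sqrt2}\cdot\frac{1+3\epsilon^2}{3\epsilon+\epsilon^3}\cdot R .
\]
For each $\eta>0$ there is an $R_0$ such that the following hold for all $R\geq R_0$ and all $0<\epsilon<1$.
\begin{enumerate}
\item Let $0\in\Sigma\in\E(R's)$ and let $(0,s)$ be a $C_1$ blow-up pair. If $\log R'\geq(1+\eta)\mathcal R(\epsilon,R)$, then there is a diffeomorphism from $\Sigma(Rs)$ onto a domain in a helicoid which multiplies all lengths by factors in $[1-\epsilon,1+\epsilon]$.
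\item There is a disk as in (1), but with $\log R'\geq(1-\eta)\mathcal R(\epsilon,R)$, for which no such map exists, even among homeomorphisms.
\end{enumerate}
\end{thm}

In this statement $\E(R)$ is the set of compact embedded minimal disks with boundary in $\partial B_R=\partial B_R(0)$, and $\Sigma(r)$ is the component of $\Sigma\cap B_r$ through $0$. For $y\in\Sigma$, the pair $(y,s)$ is a \emph{$C_1$ blow-up pair} if $\sup_{\Sigma\cap B_s(y)}|A|\leq 2|A|(y)=2C_1/s$.

The work of Colding and Minicozzi \cite{CM1,CM2,CM3,CM4} describes such a disk, on the outer scale, as a double spiral staircase. Meeks \cite{M1,M2} showed that in the limit the axis is orthogonal to the sheets, and studied the limiting metric. Using the examples of \cite{CMPVNP}, Bernstein and Breiner \cite{BB2} showed that $R'$ cannot be of order $R^k$ for any $k<2$. We know of no earlier upper bound on its growth. Theorem \ref{Exact} shows that the true growth is exponential.

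A single helicoid therefore describes only a very small part of the disk. To reach the outer scale we let the pitch vary. For a smooth $\lambda:\Real\to(0,\infty)$, let $H_\lambda\subset\Cx\times\Real=\Real^3$ be the ruled surface parametrized by
\[
Y_\lambda(\ell,\sigma)=(\ell e^{i\Theta(\sigma)},\sigma),\qquad \Theta(0)=0,\quad \Theta'=1/\lambda .
\]
For a constant $a>0$, $H_a$ is the helicoid of \emph{pitch} $a$. The next result makes no assumption on curvature.

\begin{thm}\label{Outer}
There is a universal constant $C_0$ with the following property. Let $0\in\Sigma\in\E(R)$ and suppose $\epsilon=C_0/\log(R/r)$ lies in $(0,1)$. Then there are a function $\lambda$ and a diffeomorphism $\phi$ from $\Sigma(r)$ onto a domain in a surface congruent to $H_\lambda$ such that
\[
|\lambda'|\leq\epsilon\qquad\text{and}\qquad |d\phi(v)-v|\leq\epsilon|v|\quad\text{for all tangent vectors }v.
\]
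The statement is false if $\epsilon$ is replaced by any function that is $o(1/\log(R/r))$.
\end{thm}

The two theorems are linked by a formula for the distance to the true helicoids. An injective continuous map between surfaces has \emph{distortion} at most $K$ if it multiplies the length of every curve by a factor in $[1/K,K]$. Let $\K(U)$ be the infimum of the distortions of maps from $U$ into helicoids. On all intermediate scales, $\K$ is essentially the sixth root of the factor by which the curvature varies along the axis.

\begin{thm}\label{Sixth}
Given $C_1\geq1$ and $0<\eta<1$, there is a $\delta>0$ with the following property. Let $0\in\Sigma\in\E(R)$, let $(0,s)$ be a $C_1$ blow-up pair, and let $s/\delta\leq r\leq\delta R$. After a rotation there is a unit speed curve $\gamma:[-2r,2r]\to\Sigma$, with $|\gamma(0)|<s$ and $|\gamma'-\e_3|\leq\eta$, along which the tangent planes are vertical. If $\Lambda(t)$ is the ratio of the maximum to the minimum of $|A|$ on $\gamma([-t,t])$, then
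\[
(1-\eta)\min\{\Lambda((1-\eta)r)^{1/6},\eta^{-1}\}\leq\K(\Sigma(r))\leq(1+\eta)\Lambda((1+\eta)r)^{1/6}.
\]
\end{thm}

As in the proofs of the uniqueness of the helicoid in \cite{MR,BB}, we work with the logarithm of the Gauss map. If the boundary is at distance $e^L$, we show that this is a coordinate on a region of size comparable to $L$. Theorem \ref{Outer} then follows by tracking the geodesics normal to the axis. The separation of the sheets continues the real part of the Weierstrass data, in the limit, to a positive harmonic function on a strip. The Schwarz lemma for that strip produces the factor $\pi$ in Theorem \ref{Exact}. The dependence on $\epsilon$ comes from the fact that a map of distortion $K$ can change the pitch of a helicoid by the factor $K^3$ and no more.

We use the uniqueness of the helicoid and do not reprove it. The constants $R_0$, $C_0$ and $\delta$ are obtained by compactness and are not effective. The results we quote are stated in Appendix \ref{App}.

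\section{Geometric Structure of $\Sigma$}
We first study sequences of disks that converge to a helicoid, and follow their sheets and their axis out to the outer scale.

\subsection{Preliminaries}
Write $z=x_1+ix_2$, and write $\B_r(x)$ for intrinsic balls. Let $\D(R)$ be the set of compact embedded minimal disks whose boundary misses $B_R$. The metric of $H_\lambda$ is $d\ell^2+(1+\ell^2/\lambda^2)d\sigma^2$, and on $H_a$ we have $|A|=\sqrt2a/(a^2+\ell^2)$.

For a minimal surface with unit normal $n$, put $g=i(n_1+in_2)/(1-n_3)$. Where $g\neq0,\infty$ and $dg\neq0$, the function $\zeta=\tau+i\vartheta=\log g$ is a local holomorphic coordinate. The Weierstrass representation gives a nonvanishing holomorphic function $p$, independent of the branch, with
\begin{equation}\label{W1}
dx_3=\im(p\,d\zeta),\qquad dz=\tfrac12\big(e^{\zeta}p\,d\zeta+\overline{e^{-\zeta}p\,d\zeta}\big).
\end{equation}
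The length element is $|p|\cosh\tau\,|d\zeta|$, and
\begin{equation}\label{W2}
n=\frac{(-ie^{i\vartheta},\sinh\tau)}{\cosh\tau},\qquad A=-\im(p\,d\zeta^2),\qquad |A|=\frac{\sqrt2}{|p|\cosh^2\tau}.
\end{equation}
We orient $H_a$ so that $p=a$, $\ell=a\sinh\tau$ and $\sigma=a\vartheta$.

Our maps to model surfaces are obtained by inverting parametrizations.

\begin{lem}\label{Lift}
Let $\Sigma\in\D(r)$, let $Q$ be a compact rectangle, and let $\Psi:Q\to\Sigma$ be an immersion with $\Psi(\partial Q)\cap B_r=\emptyset$. If a component $U$ of $\Sigma\cap B_r$ meets $\Psi(Q)$, then $\Psi$ maps some domain in $Q$ diffeomorphically onto $U$.
\end{lem}
\begin{proof}
The map $\Psi^{-1}(U)\to U$ is a proper local diffeomorphism, hence a covering. By the maximum principle $U$ is simply connected.
\end{proof}

\begin{defn}
A sequence $\Sigma_j\in\D(R_j)$ with $R_j\to\infty$ is \emph{helicoidal} if it converges to $H_1$ smoothly and with multiplicity one on compact sets. We orient it compatibly with $H_1$ and put $L_j=\log R_j$.
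\end{defn}

We usually omit the index $j$. Constants $c,C>0$ may depend on the sequence and on fixed parameters, but not on $j$, and statements are meant for large $j$. An estimate proved along every sequence of points in given sets holds uniformly on those sets, since one may choose the worst points.

The \emph{half-turn} of $\Sigma$ is obtained by rotating through $\pi$ about the $x_3$-axis and reversing the orientation. It is again helicoidal, and $(\zeta,p)$ becomes $(-\bar\zeta,\bar p)$.

Suppose $(y_j,s_j)$ are $C_1$ blow-up pairs, $C_1\geq1$, with $\dist(y_j,\partial\Sigma_j)/s_j\to\infty$. By Theorem \ref{Cpt}, a subsequence becomes helicoidal after similarities, with $y_j\to\ell\e_1$ and $s_j\to s=C_1(1+\ell^2)/\sqrt2$. Since $s>|\ell|$, the ball $B_s(\ell\e_1)$ meets the axis, so $\sqrt2\leq2C_1/s$. Thus
\begin{equation}\label{Norm}
|\ell|<s\leq\sqrt2\,C_1 .
\end{equation}

\subsection{Sheets}
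In the rest of this section $\Sigma$ is a helicoidal sequence.

\begin{lem}\label{Down}
If $r\to\infty$ and $r=o(R)$, then $r^{-1}\Sigma$ converges in the sense of Theorem \ref{Lam} to the horizontal foliation, and the singular line is the $x_3$-axis.
\end{lem}
\begin{proof}
Take any subsequential limit; its singular line passes through $0$. Fix $\epsilon>0$. After translations tending to zero, Theorem \ref{Graph} gives $2$-valued graphs in $\Sigma_j$ with gradient at most $\epsilon$. They lie over annuli, in planes $\Pi_j$, with fixed inner radius and outer radius comparable to $R$. We may assume $\Pi_j\to\Pi$.

The graphs subconverge to a part of $H_1$ containing points arbitrarily far from the axis. So $\Pi$ is within angle $\epsilon$ of the horizontal. After scaling by $r^{-1}$, the graphs contain points converging to a point off the singular line. So the leaves are within angle $\epsilon$ of $\Pi$. Now let $\epsilon\to0$.
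\end{proof}

Write $z=e^q$ with $q=t+i\theta$. A \emph{sheet} is a smooth function $u$, on a connected set in the $q$-plane, such that $(e^q,u(q))\in\Sigma$. Its \emph{separation} is $w(q)=u(q+2\pi i)-u(q)$. We write $\nabla$ for derivatives in $(x_1,x_2)$ and $D$ for derivatives in $(t,\theta)$. Since $\Sigma$ is embedded, two sheets over the same set either coincide or nowhere agree.

Call a sequence $q_j$ \emph{intermediate} if $t_j\to\infty$ and $L_j-t_j\to\infty$. Suppose this holds and $(e^{q_j},h_j)\in\Sigma_j$ with $h_j=O(e^{t_j})$. By Lemma \ref{Down}, the slope of $\Sigma_j$ tends to zero on each region $\{|t-t_j|\leq N,\ |x_3|\leq Ne^{t_j}\}$. Lifting segments from $q_j$ therefore gives sheets $u_j$ with $u_j(q_j)=h_j$, over disks whose radii tend to infinity. By elliptic estimates,
\begin{equation}\label{S1}
e^{-t_j}\big(u_j(q_j+\cdot)-h_j\big)\to0\quad\text{smoothly on compact sets.}
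\end{equation}
Each sheet solves a linear equation $\sum a_{kl}\partial_k\partial_lu=0$, and a difference $v$ of two sheets solves $\Div(\tilde a\nabla v)=0$. The matrices $a$ and $\tilde a$ depend smoothly on the gradients of the sheets, and equal the identity when these vanish. So in the variable $q-q_j$ both equations converge smoothly to Laplace's equation. The Harnack inequality and Liouville's theorem then show that a nonzero difference satisfies
\begin{equation}\label{S2}
v_j(q_j+\cdot)/v_j(q_j)\to1\quad\text{smoothly on compact sets.}
\end{equation}
This applies in particular to separations; compare \cite[Proposition II.2.12]{CM1}.

From now on $u$ is the sheet that converges to $\theta$ on compact sets.

\begin{lem}\label{Wedge}
Given $M\geq1$ and $0<\beta\leq1/2$, there is a $t_0>4\pi$ such that $u$ extends over $\{t_0\leq t\leq L-t_0,\ |\theta|\leq Mt\}$, and there
\[
|u|\leq e^t,\quad|\nabla u|\leq1,\quad e^t|\nabla^2u|\leq C,\quad|Dw|\leq w,\quad|\log w|\leq2+\beta t .
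\]
\end{lem}
\begin{proof}
Let $\eta=\beta/(100M)$. If $t_0$ is large, then through each $(e^q,h)\in\Sigma$ with $t_0\leq t\leq L-t_0$ and $|h|\leq e^t$ there is a sheet over the disk of radius $4\pi$ about $q$, with gradient at most $\eta$ and with $|Dw|\leq\eta|w|$ at $q$. Otherwise there would be an intermediate sequence contradicting \eqref{S1} or \eqref{S2}. Thus $u$ can be continued along a path as long as $|u|\leq e^t$, and the Hessian bound follows from elliptic estimates.

Continue $u$ along the real axis and then along vertical segments. For $|\theta|\leq2\pi$ the gradient bound gives $|u|\leq e^t/4$. Since $w(t_0)\to2\pi$, we have $|\log w|\leq2+\eta(1+M)t$ as far as the continuation exists. Summing separations gives $|u|\leq e^t/4+Mte^{2+\beta t}\leq e^t/2$ for large $t_0$. So the continuation never stops.
\end{proof}

The next lemma is a version of the Hessian decay of \cite[Corollary 2.3]{MMGPD} with an almost optimal exponent.

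\begin{lem}\label{Decay}
Given $0<\beta\leq1/2$, for $t_0\leq t\leq L-t_0$ and $|\theta|\leq4\pi$ we have
\[
e^t|\nabla^2u|\leq C\omega(t),\qquad\text{where }\ \omega(t)=e^{-(1-\beta)t}+e^{-(1-\beta)(L-t)}.
\]
\end{lem}
\begin{proof}
Suppose the maximum $m_j$ of $e^t|\nabla^2u|/\omega$ tends to infinity along a subsequence, and is attained at $q_j$. Then $\omega(t_j)\to0$, so $q_j$ is intermediate. Put $E_j=e^{2t_j}|\nabla^2u|(q_j)\geq m_je^{\beta t_j}$. Subtract from $u$ its first order Taylor polynomial in $(x_1,x_2)$ at $q_j$, divide by $E_j$, and rescale $z$ by $e^{-t_j}$. The resulting function $v_j$ has $|\nabla^2v_j|=1$ at a point with $|z|=1$, and
\[
|z|\,|\nabla^2v_j|\leq\max\{|z|^{1-\beta},|z|^{\beta-1}\}\qquad\text{for }|\theta|\leq4\pi .
\]
Its separation $w/E_j$ tends smoothly to zero, by Lemma \ref{Wedge} and \eqref{S2}. Hence $v_j$ subconverges smoothly to a single-valued harmonic function $v$ on $\Cx\setminus\{0\}$ that is not affine. The growth bound forces the holomorphic function $zv_{zz}$ to be constant. The constant is the residue of the derivative of $v_z$, so it is zero. Then $v$ is affine, a contradiction.
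\end{proof}

\subsection{The Axis}
Let $\gamma(\sigma)$ be the unit speed parametrization of $\{|g|=1\}$, in the direction of increasing $\arg g$, that starts at the point near $0$ where $g=1$. Put $\lambda=\sqrt2/|A|(\gamma)$. By \eqref{W2}, $g(\gamma)=e^{i\Theta}$ with $\Theta(0)=0$ and $\Theta'=1/\lambda$. Let $\Sigma^\sigma$ be the surface obtained by translating $\gamma(\sigma)$ to $0$, scaling by $1/\lambda(\sigma)$, and rotating through $-\Theta(\sigma)$ about the $x_3$-axis.

\begin{lem}\label{Axis}
Let $1\leq r=o(R)$. Then $\gamma$ is defined on $[-r,r]$, and for every choice of $\sigma_j\in[-r_j,r_j]$ the sequence $\Sigma^\sigma\in\D(R/2\lambda(\sigma))$ is helicoidal. In particular $\gamma'\to\e_3$ and $\lambda'\to0$ uniformly on $[-r,r]$.
\end{lem}
\begin{proof}
Let $I\subset[-r,r]$ be the maximal interval about $0$ on which $\gamma$ is defined, $|\lambda'|\leq1$, and $(\gamma,\lambda)$ is a $\sqrt2$ blow-up pair. On $I$ both $\lambda$ and $|\gamma|$ are at most $2+r$. So $dg\neq0$ at the ends of the curve, and $I$ is closed.

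For $\sigma_j\in I_j$, Theorem \ref{Cpt} shows that $\Sigma^\sigma$ subconverges to a helicoid $H$. Apply Lemma \ref{Down} in coordinates adapted to $H$. It shows that the limit of $(\Sigma-\gamma(\sigma))/\sqrt{rR}$ has leaves orthogonal to the axis of $H$. This is also the limit of $\Sigma/\sqrt{rR}$, so that axis is vertical. As $g=1$ and $|A|=\sqrt2$ at $0\in H$, the limit is $H_1$ or its reflection in $\{x_3=0\}$. Correspondingly $\gamma'(\sigma)$ tends to $\e_3$ or to $-\e_3$. Thus $\gamma'$ is uniformly close to $\{\pm\e_3\}$ on $I$, and by continuity $H=H_1$.

On $H_1$ the pitch is constant and $|A|$ is largest on the axis. So the inequalities defining $I$ persist slightly beyond its endpoints, and $I=[-r,r]$.
\end{proof}

\section{Asymptotics of the Weierstrass Data}
To use $\log g$ as a coordinate far from the axis, we must choose the vertical direction very accurately.

\subsection{Level Sequences}
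\begin{defn}
A helicoidal sequence is \emph{level} if $|\nabla u|\leq R^{-1/2+o(1)}$ at $q=L/2$.
\end{defn}

\begin{lem}\label{Level}
Every helicoidal sequence becomes level after rotations tending to the identity. If $\Sigma$ is level, $1\leq r=o(R)$ and $|\sigma_j|\leq r_j$, then $\Sigma^\sigma$ and its half-turn are level as sequences in $\D(R/4r)$.
\end{lem}
\begin{proof}
By \eqref{S1}, rotations tending to the identity make the tangent plane over $q=L/2$ horizontal. They take the curve $(e^t,u(t))$, $t_0\leq t\leq L/2$, to a curve lying over a path $q(t)=t+o(1)$. By uniqueness of lifts, this curve lies on the new sheet $u$. So the new gradient vanishes at a point $L/2+o(1)$. Lemma \ref{Decay}, with $\beta$ arbitrarily small, gives the first claim.

For the second, fix $\beta$ and put $\rho_*=\sqrt{rR}$ and $\delta=(r/R)^{(1-\beta)/2}$. Note that $\lambda=\lambda(\sigma)$ and $|\gamma(\sigma)|$ are at most $2r$. Consider the sheet $u$ of $\Sigma^\sigma$, or of its half-turn, for $|\theta|\leq4\pi$, and view it in the original coordinates. Let $\rho$ be the horizontal distance from $\gamma(\sigma)$, and let $b$ be the gradient at $\rho=\rho_*$, $\theta=0$. Integrating Lemma \ref{Decay}, with outer radius $R/2\lambda$, gives
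\begin{equation}\label{Tilt}
|\nabla u-b|\leq C\big((\lambda/\rho)^{1-\beta}+\delta\big)\qquad\text{for }e^{t_0}\lambda\leq\rho\leq2\rho_* .
\end{equation}
Integrate once more and use $r\leq r^{1-\beta}\rho_*^\beta=\delta\rho_*$. Over the circle $|z|=\rho_*$, the height of this sheet is then $b\cdot(x_1,x_2)+O(\delta\rho_*)$.

The same statements hold for the sheet of $\Sigma$ itself, with $\lambda=1$ and a vector $b_0$. Since $\Sigma$ is level, \eqref{Tilt} at $\rho=\sqrt R$ gives $|b_0|\leq C\delta$. The difference of the two sheets does not change sign along a full turn of the circle, so $|b-b_0|\leq C\delta$. Now \eqref{Tilt} gives $|\nabla u|\leq C\delta$ at $\rho=\lambda\sqrt{R/4r}$. As $\beta$ is arbitrary, this is the second claim.
\end{proof}

The following lemma takes the place of the strict spiraling estimate of \cite{BB}.

\begin{lem}\label{Linear}
Let $\Sigma$ be level and $M\geq1$. Suppose $t_j\to\infty$, $t_j\leq L/4$ and $|\theta_j|\leq Mt_j$. Then $Du(q_j)\neq0$, and $(u(q_j+\cdot)-u(q_j))/|Du(q_j)|$ subconverges smoothly to a linear function of $(t,\theta)$. Moreover, at $q_j$,
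\begin{equation}\label{Gauss}
|d\zeta-dq|=o(1)|dq|,\qquad |p|=(1+o(1))|Du|,\qquad \re p=\frac w{2\pi}+o(|p|).
\end{equation}
\end{lem}
\begin{proof}
Take $\beta=1/40$. Since $\Sigma$ is level, Lemma \ref{Decay} gives $|Du|\leq Ce^{\beta t}$ for $t_0\leq t\leq L/2$ and $|\theta|\leq4\pi$. Summing the bound for $Dw$ from Lemma \ref{Wedge} gives $|Du|\leq Ce^{2\beta t}$ for these $t$ and $|\theta|\leq(2M+1)t$. Thus $|Du|\leq Ce^{3\beta t_j}$ on the disk $|q-q_j|\leq t_j/2$. On the other hand $w(q_j)\geq ce^{-\beta t_j}$, so $|Du|\geq ce^{-\beta t_j}$ somewhere within distance $2\pi$ of $q_j$.

Let $q_j^*$ maximize $|Du(q)|e^{-|q-q_j|/2}$ on this disk. The two bounds give $|q_j^*-q_j|\leq8\beta t_j+C\leq t_j/4$. Hence $v_j=(u(q_j^*+\cdot)-u(q_j^*))/|Du(q_j^*)|$ satisfies $|Dv_j(q)|\leq e^{|q|/2}$ for $|q|\leq t_j/4$. It subconverges smoothly to an entire harmonic function $v$, whose separation is constant by \eqref{S2}. So $v_t-iv_\theta$ is entire, $2\pi i$-periodic and $O(e^{|t|/2})$. It is therefore a constant, of modulus one. Comparing $q_j^*$ with the point at distance $\min\{1,|q_j^*-q_j|\}$ from it in the direction of $q_j$, we conclude that $q_j^*-q_j\to0$. This proves the first assertion.

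On the sheet,
\[
g=\frac{(1+\sqrt{1+|\nabla u|^2})\,e^q}{u_\theta+iu_t},\qquad dx_3=\im\big((u_\theta+iu_t)\,dq\big).
\]
Since $D^2u=o(|Du|)$ at $q_j$, we get $|d\zeta-dq|=o(1)|dq|$ and $p=u_\theta+iu_t+o(|Du|)$. The first assertion also gives $w=2\pi u_\theta+o(|Du|)$.
\end{proof}

\subsection{Structure of $p$}
\begin{prop}\label{Pitch}
Let $\Sigma$ be level and $M\geq1$. There is a holomorphic immersion $X:\{|\tau|\leq L/10,\ |\vartheta|\leq ML\}\to\Sigma$ with $g\circ X=e^\zeta$ and $X(i\Theta(\sigma))=\gamma(\sigma)$. Regarding $p$ as a function of $\zeta$, we have
\begin{align}
|\log p|+L|p'/p|&\leq C&&\text{for }|\tau|\leq L/20,\ |\vartheta|\leq ML,\label{P1}\\
L|\lambda'(\sigma)|&\leq\pi/2+o(1)&&\text{for }|\Theta(\sigma)|\leq ML.\label{P2}
\end{align}
\end{prop}
\begin{proof}
We first show that each segment $[0,\zeta]$ with $|\vartheta|\leq\tau\leq L/8$ lifts under $\log g$ to a path starting at $\gamma(0)$, along which $dg\neq0$ and $p\notin(-\infty,0]$. Given $0<\eta\leq1/100$, choose $t_1\geq100$ so that \eqref{Gauss} holds, with $\eta/2$ in place of $o(1)$, on $V=\{t_1\leq t\leq L/4,\ |\theta|\leq2t\}$. Up to $\tau=2t_1$ the claim follows from convergence to $H_1$. At that point the lift is on the sheet $u$, with $|q-\zeta|\leq1$. As long as it then stays over $V$, \eqref{Gauss} gives
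\begin{equation}\label{Track}
|q-\zeta|\leq1+\eta|\zeta|,\qquad|\re p-w/2\pi|\leq\eta|p|.
\end{equation}
The first inequality keeps $q$ in the interior of $V$. The second gives $p\notin(-\infty,0]$, because $w>0$.

Next apply Lemma \ref{Axis} with $r=\sqrt R$. Since $d\log\lambda/d\Theta=\lambda'=o(1)$, the function $\Theta$ covers $[-ML,ML]$ on an interval where $|\sigma|\leq R^{o(1)}$. For such $\sigma$, Lemma \ref{Level} shows that $\Sigma^\sigma$ and its half-turn are level with outer radius $R^{1-o(1)}$. Apply the previous paragraph to these sequences. It shows that every horizontal segment of the rectangle lifts to a path through the corresponding point of $\gamma$. The lifts are integral curves of the smooth vector field $\partial_\tau$, so they form a smooth map $X$. It is holomorphic because $g\circ X=e^\zeta$.

The functions $P_j(\zeta)=p(L\zeta)$ omit $(-\infty,0]$, and $P_j(0)\to1$. Since $M$ is arbitrary, Montel's theorem gives a subsequence converging on the strip $|\tau|<1/10$ to a nonvanishing holomorphic function $P$. This applies to every subsequence, so \eqref{P1} holds. By Lemma \ref{Axis}, $p/\lambda\to1$ uniformly along $\gamma$. Hence $P$ is positive on the imaginary axis, and $\re P$ is even in $\tau$.

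By Lemma \ref{Wedge}, the positive functions $W_j(q)=w(Lq)/2\pi$ are eventually defined on each compact subset of $\{0<t<1\}$. Divergence form is preserved by conformal changes of variable. So by \eqref{S1} they solve divergence form equations whose coefficients tend to the identity, locally uniformly. By \eqref{Track}, whenever $|\vartheta|<\tau<1/10$ there are $q_j\to\zeta$ with $W_j(q_j)\to\re P(\zeta)$. By the Harnack, H\"older and energy estimates \cite[Chapter 8]{GT}, $W_j$ subconverges locally uniformly to a nonnegative harmonic function on $\{0<t<1\}$. This function equals $\re P$ on the sector, and hence for $0<t<1/10$.

By reflection, $P$ therefore extends to a holomorphic map from the strip $|\tau|<1$ to the right half-plane. The map $e^{-i\pi\zeta/2}$ is a conformal equivalence between these domains. So the Schwarz--Pick lemma gives $|P'|\leq\frac\pi2P$ on the imaginary axis. Since $\lambda'=\partial_\vartheta\log|p|$ on the axis, \eqref{P2} follows.
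\end{proof}

The two halves of $\Sigma$ interlace, and this controls the argument of $p$.

\begin{lem}\label{Arg}
If $\Sigma$ is level, then $|\im p(0)|\leq C/L$.
\end{lem}
\begin{proof}
The function $h(\zeta)=x_3(X(\zeta))-x_3(X(-\bar\zeta))$ is harmonic, and $h_\tau(0)=2\im p(0)$. So it suffices to bound $h$ on $\{|\tau|\leq L/30,\ |\vartheta|\leq L\}$. There $\lambda$ is bounded, so by passing to $\Sigma^\sigma$ we need only bound $h(\tau_j)$ for real $0\leq\tau_j\leq L/20$. We may assume $\tau_j\to\infty$.

By the proof of Proposition \ref{Pitch}, $X(\tau)=(e^q,u(q))$ for some $q$. By \eqref{W1} and \eqref{P1}, $e^q=\frac12e^\tau p(\tau)(1+o(1))$. Following the logarithm along the path gives $q=\tau+O(1)$. In the same way $X(-\tau)=(-e^{\hat q},\hat u(\hat q))$, where $\hat u$ is the sheet of the half-turn and $\hat q=\tau+O(1)$.

The inequalities $u(\cdot-i\pi)<\hat u<u(\cdot+i\pi)$ hold on compact sets by convergence to $H_1$. Since sheets do not cross, they hold at $\hat q$. Thus $|h(\tau)|$ is at most the oscillation of $u$ on a disk of bounded radius about $q$. By Lemma \ref{Linear} and \eqref{P1}, this is at most $C|p(\tau)|\leq C$.
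\end{proof}

\section{Description on the Outer Scale}
We now compare the geodesics normal to $\gamma$ with the rulings of $H_\lambda$.

\begin{prop}\label{Fermi}
Let $\Sigma$ be level, let $r\to\infty$ with $r=o(R)$, and put $L_*=\log(R/4r)$. Then $|\lambda'|\leq C/L_*$ on $[-r,r]$. For each fixed $0<\mu<1$ there is a diffeomorphism $\phi$, from the component of $\Sigma\cap B_{\mu r}$ through $\gamma(0)$ onto a domain in $Y_\lambda([-r,r]^2)$, with $|d\phi(v)-v|\leq C|v|/L_*$.
\end{prop}
\begin{proof}
Let $F(\ell,\sigma)=\exp_{\gamma(\sigma)}(\ell\,\gamma'\times n)$. We claim that $F$ is defined on $[-r,r]^2$, and that $\Psi=F\circ Y_\lambda^{-1}$ satisfies
\begin{equation}\label{Close}
|d\Psi(v)-v|\leq C|v|/L_* .
\end{equation}
Given this, integration along the axis and then along the rulings gives $|\Psi(x)-x|=o(r)$. Since $|Y_\lambda(\ell,\sigma)|^2=\ell^2+\sigma^2$, Lemma \ref{Lift} provides $\phi$.

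To prove the claim, choose $|\sigma_j|\leq r_j$ and work in $\Sigma^\sigma$. By using the half-turn, it is enough to treat $0\leq\ell\leq r/\lambda(\sigma)$. Lemma \ref{Level}, \eqref{P1} and Lemma \ref{Arg} give
\begin{equation}\label{NearOne}
|p'/p|\leq C/L_*,\qquad|p-1|\leq C(1+|\zeta|)/L_*\qquad\text{for }|\zeta|\leq L_*/20 .
\end{equation}
In particular $\lambda'(\sigma)$ and the geodesic curvature of the axis at $0$ are $O(1/L_*)$.

Let $c(\ell)$ be the normal geodesic from $0$. By \eqref{W1}, $c'(0)=\e_1+O(1/L_*)$. Along $c$ we have $F_\ell=c'$ and $F_\sigma=J\,n\times c'$, where
\[
J''=\tfrac12|A|^2J,\qquad J(0)=1,\qquad J'(0)=O(1/L_*).
\]
The corresponding derivatives of $Y_\lambda$ are $\e_1$ and $J_0\,n_0\times\e_1$, where $J_0=\sqrt{1+\ell^2}$ and $n_0=(-i,\ell)/J_0$. So we must show that $c'-\e_1$, $n-n_0$ and $J/J_0-1$ are $O(1/L_*)$. Put $k=\frac12|A|^2-J_0^{-4}$.

First follow $c$ in the coordinate $\zeta$, up to $\tau=3\log L_*$. The angle $\psi$ that it makes with the $\tau$-axis satisfies $\psi(0)=0$ and the geodesic equation
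\[
\frac{d\psi}{d\tau}=-\big(\tanh\tau+\partial_\tau\log|p|\big)\tan\psi+\partial_\vartheta\log|p| .
\]
By \eqref{NearOne}, $\psi=O(1/L_*)$. With $E=(1+\tau)/L_*$ we obtain, in turn, $\vartheta=O(E)$, $p=1+O(E)$ and $\ell=(1+O(E))\sinh\tau$. Then \eqref{W2} gives
\[
|n-n_0|\leq CE/J_0,\qquad|c''|=|A(c',c')|\leq CE/J_0^2,\qquad|k|\leq CE/J_0^4 .
\]
This part of $c$ has length more than $L_*^2$, and on it
\begin{equation}\label{Rule}
|c'-\e_1|+|n-n_0|+\int_0^\ell J_0|k|\leq C/L_* .
\end{equation}

Now let $L_*^2\leq\ell\leq r/\lambda$. As long as $|c'-\e_1|\leq1/10$, the geodesic stays on the sheet $u$, with $|\theta|\leq1$ and $\ell/2\leq e^t\leq\ell$. Lemma \ref{Decay}, with $\beta=1/2$ and outer radius $R/2\lambda$, gives $|A|\leq C(\ell^{-3/2}+(\ell R/\lambda)^{-1/2})$. Therefore
\[
\int_{L_*^2}^{\ell}\big(|A|+J_0|A|^2\big)\leq C\big(L_*^{-1}+\sqrt{r/R}\big)\leq C/L_* .
\]
Both $c'$ and $n$ turn at rate at most $|A|$. So $c$ exists, and \eqref{Rule} holds, on the whole interval.

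Finally, $f=J/J_0$ satisfies $(J_0^2f')'=kJ_0^2f$, and $\int_\ell^\infty J_0^{-2}\leq2/J_0(\ell)$. Integrating twice gives $|f-1|\leq2|J'(0)|+2\sup|f|\int J_0|k|$. Hence $|f-1|\leq C/L_*$, which proves \eqref{Close}.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{Outer}]
If no $C_0$ works, there are disks $\Sigma_j\in\E(R_j)$ with $\log R_j>j$ for which the conclusion fails with $r=1$ and $\epsilon=j/\log R_j$. So it suffices to obtain the error $O(1/\log R)$ along a subsequence.

If $|A|\leq1/\log R$ on $\Sigma\cap B_2$, then $\Sigma(1)$ is a graph over a domain in $T_0\Sigma$ with gradient $O(1/\log R)$. The same is true of a helicoid of pitch $\log R$ tangent to $\Sigma$ at $0$. Let $\phi$ be the projection from one graph to the other.

Otherwise Lemma \ref{Pick} gives a $1$ blow-up pair $(y,s)$ with $s\leq\log R$ and $|y|\leq2+2\log R$. Similarities with scale factor $m$ comparable to $1/s$ make a subsequence helicoidal and level, with outer radius $mR/2$. They take the unit ball into $B_\rho$, where $\rho=m\log^2R\to\infty$. By Theorem \ref{Conn}, $\Sigma\cap B_\rho$ lies in the component of $\Sigma\cap B_{c_0\rho}$ through $\gamma(0)$. Apply Proposition \ref{Fermi} with $r=2c_0\rho$ and $\mu=1/2$, noting that $L_*=(1+o(1))\log R$. Then extend $\lambda$ to a smooth positive function on $\Real$ with derivative $O(1/L_*)$, and undo the similarities.
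\end{proof}

\section{Comparing Helicoids}
\subsection{Two Distortion Lemmas}
The pitch can be changed by a factor $K^3$ at the price of distortion $K$.

\begin{lem}\label{Upper}
Let $I$ be a compact interval and $\Lambda=\max_I\lambda/\min_I\lambda$. There is a diffeomorphism from $Y_\lambda(\Real\times I)$ onto a slab in a helicoid with distortion at most $(1+\max_I|\lambda'|)\Lambda^{1/6}$.
\end{lem}
\begin{proof}
Let $b=(\max_I\lambda\cdot\min_I\lambda)^{1/2}$ and $k=(b/\lambda)^{1/3}$, so that $k^{\pm1}\leq\Lambda^{1/6}$. Send $Y_\lambda(\ell,\sigma)$ to $Y_b(k\ell,\int k\,d\sigma)$. With $J=(1+\ell^2/\lambda^2)^{1/2}$, the standard orthonormal coframe of $H_b$ pulls back to
\[
k\Big(d\ell-\frac{\lambda'\ell}{3\lambda J}\,J\,d\sigma\Big),\qquad\Big(\frac{k^2+k^{-2}\ell^2/\lambda^2}{1+\ell^2/\lambda^2}\Big)^{1/2}J\,d\sigma .
\]
The differential is thus a shear of size at most $|\lambda'|/3$, followed by a diagonal map with entries between $k$ and $1/k$.
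\end{proof}

The exponent cannot be improved. In \cite{BB2}, bi-Lipschitz maps are obstructed by comparing areas of intrinsic balls. We use circumferences, which give the exact exponent.

\begin{lem}\label{Lower}
Given $\eta>0$ and $K_0\geq1$, there is an $N$ with the following property. If $\B_{Na}(0)\subset H_a$ admits a map $\phi$ into $H_b$ of distortion at most $K\leq K_0$, then $|\log(b/a)|\leq(3+\eta)\log K$.
\end{lem}
\begin{proof}
We may take $a=1$. On any helicoid, let $f(x,r)$ be the length of $\partial\B_r(x)$ divided by $r$. Helicoids are complete, simply connected and negatively curved. So Gauss--Bonnet gives $\partial_r(rf)=2\pi+\frac12\int_{\B_r(x)}|A|^2$, and $rf$ is convex in $r$.

On $H_1$ the curvature measure is $(1+\ell^2)^{-3/2}d\ell\,d\sigma$, which has mass $2$ per unit of height. This has three consequences.
\begin{itemize}
\item For all $x$ we have $f(x,r)\leq2\pi+2r$.
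\item As $\B_r(0)\supset\{|\ell|+|\sigma|<r\}$, we have $f(0,r)/2r\to1$ when $r\to\infty$.
\item If $x$ is at distance at least $2r$ from the axis, then $\B_r(x)$ has height at most $2$, so $f(x,r)\leq2\pi+4<11$.
\end{itemize}
Let $f(r)=\sup_{x\in H_1}f(x,r)$. On $H_b$ the corresponding supremum is $f(r/b)$. If it exceeds $11$, then by screw symmetry it is attained on every ruling, within distance $2r$ of the axis.

The function $rf(r)$ is convex, vanishes at $0$, and is asymptotic to $2r^2$. So $f$ is nondecreasing, and its one-sided derivatives satisfy $rf'/f\to1$. Choose $r_1$ so that
\begin{equation}\label{Grow}
f(r'')/f(r')\geq(r''/r')^{2/(2+\eta)}\qquad\text{for }r_1\leq r'\leq r''.
\end{equation}
Fix $r$ with $f(r)>K_0^2\max\{11,f(r_1)\}$, and let $N=10K_0^2r$.

The Jordan curve $\phi(\partial\B_r(x))$ encloses $\B_{r/K}(\phi(x))$. Radial projection onto the boundary of that ball does not increase lengths. Applying this observation to $\phi$ and to $\phi^{-1}$, we get
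\begin{equation}\label{Circ}
f(\phi(x),r/K)\leq K^2f(x,r),\qquad f(x,r)\leq K^2f(\phi(x),Kr)
\end{equation}
for all $x\in\B_{6K^2r}(0)$.

Choose $x\in\B_{2r}(0)$ with $f(x,r)=f(r)$. The second inequality gives $f(r)\leq K^2f(Kr/b)$, and in particular $Kr/b>r_1$. If $b>K$, then \eqref{Grow} yields $b\leq K^{3+\eta}$.

Suppose instead that $b<1/K$. The second inequality also gives $f(\phi(x),Kr)>11$, so $\phi(x)$ is within $2Kr$ of the axis of $H_b$. On the same ruling there is then a point $y\in\B_{4Kr}(\phi(x))$ with $f(y,r/K)=f(r/(Kb))$. We have $y=\phi(x')$ for some $x'\in\B_{4K^2r}(x)$. The first inequality in \eqref{Circ}, at $x'$, gives $f(r/(Kb))\leq K^2f(r)$. By \eqref{Grow}, $1/b\leq K^{3+\eta}$.
\end{proof}

\subsection{The Distortion of $\Sigma$}
\begin{proof}[Proof of Theorem \ref{Sixth}]
Take counterexamples with $\delta\to0$, and normalize a subsequence to be level. The base point stays bounded, $r\to\infty$ and $r=o(R)$. Lemma \ref{Axis} and \eqref{Norm} give the curve $\gamma$. The upper bound follows from Proposition \ref{Fermi}, applied with $(1+\eta)r$, and Lemma \ref{Upper}.

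For the lower bound we may assume $\K=\K(\Sigma(r))\leq1/\eta$. Let $a_\pm$ be the extreme values of $\lambda$ on $|\sigma|\leq(1-\eta)r$. They are $o(r)$. So by Lemma \ref{Axis}, for each fixed $N$ the balls $\B_{Na_\pm}(0)\subset H_{a_\pm}$ map into $\Sigma(r)$ with distortion $1+o(1)$. Compose these maps with a nearly optimal map from $\Sigma(r)$ into some $H_b$. Lemma \ref{Lower} gives $\log(a_+/a_-)\leq(6+\eta')\log\K+o(1)$ for every $\eta'>0$. As $\K$ is bounded, $(a_+/a_-)^{1/6}\leq(1+o(1))\K$. Thus both bounds hold for large $j$, a contradiction.
\end{proof}

\section{Sharp Local Result}
We turn to Theorem \ref{Exact}. After rescaling the target helicoid, the condition on lengths says that the distortion is at most $K=\sqrt{(1+\epsilon)/(1-\epsilon)}$. Put
\[
\chi=\tanh(3\log K)=\frac{3\epsilon+\epsilon^3}{1+3\epsilon^2},\qquad\text{so that}\qquad\mathcal R(\epsilon,R)=\frac\pi2\cdot\frac{\sqrt2C_1R}{\chi}.
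\]
Note that $\chi\leq3\log K$.

\subsection{Existence of the Map}
\begin{proof}[Proof of Theorem \ref{Exact}(1)]
Suppose there are counterexamples with $R\to\infty$, where $K$ may vary arbitrarily. Normalize a subsequence to be level, with outer radius $e^L$ and $L=\log R'+O(1)$. Put $r=\sqrt2C_1R$. By \eqref{Norm}, the ball in question lies in $B_{(1+o(1))r}$. The hypothesis gives $\pi r/2L\leq(1+o(1))\chi/(1+\eta)$.

Let $r'=(1+\eta/2)r$, so that $r'<L$. Fix $\mu<1$ with $\mu>(1+\eta/2)/(1+\eta)$, and set $M=2/(1-\mu)$. As long as $|\sigma|\leq r'$ and $|\Theta|\leq ML$, \eqref{P2} gives $|\lambda(\sigma)/\lambda(0)-1|\leq\mu\chi$. This in turn forces $|\Theta|<ML$, so the estimate holds on all of $[-r',r']$. By convexity of $\artanh$ on $[0,1)$, the ratio $\Lambda$ of the extreme values of $\lambda$ there satisfies
\begin{equation}\label{Ratio}
\log\Lambda\leq2\artanh(\mu\chi)\leq6\mu\log K .
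\end{equation}

Let $T=2\log r$ and $Q=\{|\tau|\leq T,\ \Theta(-r')\leq\vartheta\leq\Theta(r')\}$. Write $\vartheta=\Theta(\sigma)$. By \eqref{P1} and Lemma \ref{Axis}, on $Q$ we have $|p|=\lambda(\sigma)(1+O(T/L))$ and $\arg p=o(1)$. So \eqref{W1} gives $|x_3|=r'+o(r)$ on the top and bottom of $Q$, and $|z|\geq ce^T-Cr>2r'$ on its sides. By Lemma \ref{Lift}, $X$ can be inverted on the component in question, with values in $Q$.

The map $\zeta\mapsto Y_\lambda(\lambda\sinh\tau,\sigma)$ pulls the standard coframe of $H_\lambda$ back to $\lambda\cosh\tau\,(d\tau+\lambda'\tanh\tau\,d\vartheta)$ and $\lambda\cosh\tau\,d\vartheta$. Its composition with $X^{-1}$ therefore has distortion $1+O(T/L)$. Follow it by the map of Lemma \ref{Upper}. By \eqref{Ratio}, the logarithm of the total distortion is at most $\mu\log K+O(T/L)$. Since $T/L=o(r/L)=o(\log K)$, this is less than $\log K$ for large $j$, a contradiction.
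\end{proof}

\subsection{Examples}
Equality in the Schwarz lemma suggests taking $p=e^{-i\alpha\zeta}$. Minimal surfaces with exponentially varying pitch were constructed inside a cone by Breiner and Kleene \cite{BK}; see \cite{Kl,Kl2} for other pitch functions. We add two small terms, so that the sheets reach a large cylinder at every height. For small $\alpha>0$ and $0<\kappa\leq\alpha^3$, let $T=\pi/2\alpha-4$ and
\[
p(\zeta)=e^{-i\alpha\zeta}+\frac{\alpha^3}{1-\alpha^4\zeta^2}+\kappa\qquad\text{on }\ \Omega=\big\{|\tau|\leq T\max\{1,-\alpha^2\vartheta\}\big\}.
\]
Let $X=(z,x_3):\Omega\to\Real^3$ be given by \eqref{W1} and $X(0)=0$. Since $p(-\bar\zeta)=\overline{p(\zeta)}$, the function $z$ is odd in $\tau$ and $x_3$ is even. Moreover
\begin{equation}\label{Ex}
z=\frac{e^{i\vartheta}}2\int_{-\tau}^\tau e^tp(t+i\vartheta)\,dt,\qquad x_3(i\vartheta)=\frac{e^{\alpha\vartheta}-1}\alpha+\alpha\arctan(\alpha^2\vartheta)+\kappa\vartheta .
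\end{equation}
As in \cite{CMPVNP}, we check embeddedness one horizontal slice at a time.

\begin{lem}\label{Example}
Let $\alpha$ be small and $\rho_\alpha=\alpha^3\sinh(T)/16$. Then $|p'/p|\leq2\alpha$ on $\Omega$. The set $\Omega'=\{\zeta\in\Omega:|z|<\rho_\alpha\}$ is simply connected, and $X$ embeds it properly in the cylinder $\{|z|<\rho_\alpha\}$. As $\alpha\to0$, $X(\Omega')$ converges to $H_1$ smoothly and with multiplicity one, uniformly in $\kappa$.
\end{lem}
\begin{proof}
Write $p=p_1+p_2$ with $p_1=e^{-i\alpha\zeta}$, and let $v=\alpha^2\vartheta$. On $\Omega$, the number $1-\alpha^4\zeta^2$ differs from $1+v^2$ by at most $(\pi\alpha+3\alpha^2)(1+v^2)$. Hence
\[
|\arg p_2|\leq4\alpha,\qquad|p_2'|\leq2\alpha^2|p_2|,\qquad|p_2|\geq\max\{\kappa,\alpha^3/(2+2v^2)\}.
\]
Where $v\geq-1$ we have $|\arg p_1|\leq\pi/2-4\alpha$, so the angle between $p_1$ and $p_2$ is at most $\pi/2$. Where $v\leq-1$ we have $|p_1|=e^{v/\alpha}\leq\alpha|p_2|$. In both cases
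\[
\re p>3\alpha|p|,\qquad|p'|\leq2\alpha|p|,\qquad|p|\geq\max\{|p_1|,|p_2|/2\}.
\]
For $|t|\leq\tau$ it follows that $|p(t+i\vartheta)/p(\zeta)-1|\leq e^{2\alpha(\tau-t)}-1$. The mean of the right side over $[-\tau,\tau]$, with weight $e^t$, is at most $2\alpha/(1-2\alpha)$. So by \eqref{Ex},
\begin{equation}\label{Radius}
|z-e^{i\vartheta}p\sinh\tau|\leq3\alpha|p|\sinh\tau\qquad\text{for }\tau\geq0 .
\end{equation}
In particular $|z|\geq\frac12|p|\sinh|\tau|$. Considering the ranges $v\geq0$, $-1\leq v\leq0$ and $v\leq-1$ in turn, we get $|z|\geq\rho_\alpha$ on $\partial\Omega$. In the last range we use $\sinh(T|v|)\geq v^2\sinh T$.

The level curves of $x_3$ solve $\dot\zeta=1/p$, so they are graphs over the $\tau$-axis with slope at most $1/(3\alpha)$. Along them $\dot z=e^{i\vartheta}\cosh\tau$. By \eqref{Radius} and symmetry, $|z|$ is then strictly increasing in $|\tau|$. Thus the level curve through any point of $\Omega'$ can be followed inside $\Omega'$ to the imaginary axis, on which $x_3$ is strictly increasing. So each level set in $\Omega'$ is a single symmetric arc, and $\Omega'$ is simply connected. Two distinct points of such an arc with the same $|z|$ have opposite, nonzero values of $z$. Hence $X$ is injective on $\Omega'$.

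Since $|p|\geq\kappa/2$, the coordinate $\tau$ is bounded on $\Omega'$. The slope bound and \eqref{Ex} then bound $\vartheta$ in terms of $x_3$, so $X$ is proper. Finally, $p\to1$ on compact sets as $\alpha\to0$. The description of the slices shows that no other part of $X(\Omega')$ enters a fixed ball.
\end{proof}

\subsection{Concluding Sharpness}
\begin{proof}[Proof of Theorem \ref{Exact}(2)]
Fix a small $\delta>0$ with $(1-2\delta)/(1+4\delta)>1-\eta$. Put
\[
r=\sqrt2C_1(1-2\delta)R,\qquad\alpha=(1+4\delta)\chi/r .
\]
As $R\to\infty$ we have $\alpha\to0$, uniformly in $K$. Let $y=X(\tau_0)$, where $\sinh^2\tau_0=1-2\delta$, and let $s=C_1/|A|(y)$. By Lemma \ref{Example}, $s\to\sqrt2C_1(1-\delta)$, and $(y,s)$ is a $C_1$ blow-up pair for large $R$.

Choose $R's\in[\rho_\alpha/3,\rho_\alpha/2]$ so that $\partial B_{R's}(y)$ is transverse to $X(\Omega')$. The component $\Sigma$ through $y$ in the closed ball is a disk, by the maximum principle. Also
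\[
\log R'=(1+o(1))\frac{\pi}{2\alpha}\geq(1-\eta)\mathcal R(\epsilon,R).
\]
Let $U$ be the component of $\Sigma\cap B_{Rs}(y)$ through $y$. Since $Rs-r\to\infty$, $U$ eventually contains any intrinsic neighborhood, of fixed radius, of the axis segment $|x_3|\leq r$. All of this is uniform in $K$ and $\kappa$. We choose $\kappa$ so that $U$ has no map of distortion at most $K$ into any $H_b$.

For $a=p(i\vartheta)$, the ball $\B_{Na}(0)\subset H_a$ lies in $\{|\zeta|<N\}$. We send it to $\Sigma$ by
\begin{equation}\label{Chart}
\zeta\mapsto X(\zeta+i\vartheta),
\end{equation}
which stretches lengths by the factor $|p(\zeta+i\vartheta)|/a$.

Suppose first that $(1+2\delta)\chi\leq1$, so that $K\leq K_0(\delta)$. Take $\kappa=\alpha^3$, and take $N$ from Lemma \ref{Lower} for $\delta$ and $2K_0$. Define $\vartheta_\pm$ by $e^{\alpha\vartheta_\pm}=1\pm(1+\delta)\chi$, and let $a_\pm=p(i\vartheta_\pm)$. By \eqref{Ex}, $|x_3(i\vartheta_\pm)|<r$ for large $R$. So the maps \eqref{Chart} take values in $U$, and they have distortion at most $e^{2N\alpha}$. If $U$ mapped into $H_b$ with distortion at most $K$, then convexity of $\artanh$ and Lemma \ref{Lower} would give
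\[
6(1+\delta)\log K-C\alpha^3\leq\log(a_+/a_-)\leq(6+2\delta)(\log K+2N\alpha).
\]
Thus $\log K\leq C\alpha$, with $C$ depending only on $\delta$. But $\alpha\leq6r^{-1}\log K$, so this is false once $R$ exceeds a constant independent of $K$.

Now suppose $(1+2\delta)\chi>1$. Then $1/\alpha+2\alpha<r$ for large $R$. Fix such an $R$, and take $N$ from Lemma \ref{Lower} for $1$ and $2K$. For the moment put $\kappa=0$. Then $|x_3(i\vartheta)|\leq1/\alpha+2\alpha$ for all $\vartheta<0$. As $\vartheta\to-\infty$, we have $p(i\vartheta)\to0$ and $p(\zeta+i\vartheta)/p(i\vartheta)\to1$ on $|\zeta|\leq N$. So we can choose $\vartheta_\pm$ such that $a_+/a_->(2K)^8$, while the maps \eqref{Chart} have distortion less than $2$ and images compactly contained in $B_r$. These properties persist for small $\kappa>0$. For such $\kappa$, Lemma \ref{Lower} rules out a map of distortion at most $K$ from $U$ into a helicoid.
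\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{Outer}]
In Theorem \ref{Exact}(2), take $C_1=s=1$ and $\eta=1/2$, fix a large $R$, and let $\epsilon\to0$. The resulting disks have $\log R'\geq c/\epsilon$ and $\log\K(\Sigma(R))\geq\epsilon$, and they subconverge to a helicoid. Suppose the conclusion of Theorem \ref{Outer} held on $\Sigma(2R)$ with error $\epsilon'=o(1/\log R')=o(\epsilon)$.

The set $\Sigma(R)$ has bounded diameter in $\Sigma(2R)$, so its image lies in a slab of $H_\lambda$ of bounded height. The normals along the axis of the limit helicoid fill a great circle. Hence $\Sigma(R)$ contains an intrinsic ball of fixed radius on which the component of $n$ along the axis of $H_\lambda$ is at most $1/2$ in absolute value. Since $\phi$ nearly preserves normals, the image of this ball lies in $\{|\ell|\leq\lambda\}$. So $\lambda\geq c$ somewhere in the slab, and $\max\lambda/\min\lambda\leq1+C\epsilon'$ there. Lemma \ref{Upper} now gives $\log\K(\Sigma(R))\leq C\epsilon'=o(\epsilon)$, a contradiction.
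\end{proof}

\appendix
\section{Quoted Results on Embedded Minimal Disks}\label{App}
We state the results used above in the present notation.

\subsection{Connectedness}
The following is the contrapositive of a consequence of the one-sided curvature estimate.

\begin{thm}[{\cite[Corollary 0.4]{CM4}}]\label{Conn}
There is a $c_0>1$ such that, if $\Sigma\in\D(c_0r)$ and $|A|>1/r$ somewhere on $\Sigma\cap B_r$, then only one component of $\Sigma\cap B_{c_0r}$ meets $B_r$.
\end{thm}

So a disk in $\D(R)$ with large curvature near $0$ agrees, in a ball of radius comparable to $R$, with a disk in $\E(\tilde R)$ for some $\tilde R\in[R/2,R]$. For this reason the next three results, which are stated in the literature for $\E(R)$, apply to our sequences in $\D(R)$.

\subsection{Multivalued Graphs}
\begin{thm}[{\cite[Theorem 0.2]{CM2}}]\label{Graph}
For each $\epsilon>0$ there are $C',C''>0$ with the following property. Suppose $0\in\Sigma\in\E(R)$, $0<r_0<R$ and $\sup_{\Sigma\cap B_{r_0}}|A|\geq C'/r_0$. Then, after a rotation, $\Sigma\cap\{|x_3|\leq\epsilon|z|\}$ contains a $2$-valued graph over $\{2r_0<|z|<R/C''\}$ with gradient at most $\epsilon$.
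\end{thm}

\subsection{Limits}
The next statement combines \cite[Theorem 0.1]{CM4} with the regularity theorem of \cite{M1}.

\begin{thm}\label{Lam}
Let $\Sigma_j\in\E(R_j)$ with $R_j\to\infty$, and suppose $\sup_{\Sigma_j\cap B_r}|A|\to\infty$ for some $r$. Then a subsequence converges to a foliation of $\Real^3$ by parallel planes, away from a line orthogonal to them. The curvature blows up in every neighborhood of every point of the line. On compact sets disjoint from the line, $|A|\to0$ and the tangent planes converge uniformly to those of the foliation.
\end{thm}

\begin{thm}[{\cite[Section 6]{BB}}; compare {\cite[Proposition 2]{M1}}]\label{Cpt}
Let $0\in\Sigma_j\in\E(R_j)$ with $R_j\to\infty$, and let $(0,1)$ be a $C_1$ blow-up pair of each $\Sigma_j$. Then a subsequence converges to a helicoid, smoothly and with multiplicity one on compact sets.
\end{thm}

Any $C_1>0$ is allowed here. Indeed, the conclusion of Theorem \ref{Lam} is incompatible with a fixed blow-up pair, so the curvature is uniformly bounded on each ball, as in \cite[Lemma 2.26]{CY}. The argument in \cite{BB} uses only this bound and $|A|(0)=C_1>0$, together with the chord-arc estimates of \cite{CY} and the uniqueness theorem of \cite{MR}.

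\subsection{Blow-up Pairs}
\begin{lem}[compare {\cite[Lemma 5.1]{CM2}}]\label{Pick}
If $x\in\Sigma$, $|A|(x)>1/d$ and $\partial\Sigma$ misses $B_{2d}(x)$, then there is a $1$ blow-up pair $(y,s)$ with $|y-x|\leq2d$ and $s\leq d$.
\end{lem}
\begin{proof}
Let $y$ maximize $(2d-|y-x|)|A|(y)$, and put $s=1/|A|(y)$. The maximum exceeds $2$, so $2s<2d-|y-x|$. Hence $|A|\leq2|A|(y)$ on $\Sigma\cap B_s(y)$.
\end{proof}

\end{document}
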